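\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}{\overline}

\begin{document}

\title{On the number of images of multiplane gravitational lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a gravitational lens made of $K$ planes carrying $g_1,\dots,g_K$ point masses. The known lower bounds for its maximal number of images are linear in each $g_i$, while the known upper bound is quadratic. We show that for $K\geq 3$ the maximum is not bounded by any constant multiple of $g_1\cdots g_K$: two planes of $g$ masses, separated by one single mass, can produce $\lfloor g/50\rfloor^3$ images. On the other hand, we prove that the maximum grows linearly in each $g_i$ when the others are fixed. The construction rests on the lens of a single mass, for which $f(w)=\bar w$ has a whole circle of solutions.

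\begin{keyword}
gravitational lens, multiplane lensing, Einstein ring, polyanalytic polynomial, conjugate similar.
\MSC[2020] 30C15, 31A05, 14P25, 85A04.
\end{keyword}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Khavinson-Neumann \cite{K-N} says that {\it for a rational function $f$ of degree $g\geq 2$, the equation $f(w)=\bar w$ has at most $5g-5$ solutions}. The images of a point source seen through $g$ point masses in one plane solve such an equation, and the examples of S. H. Rhie \cite{R} show that the bound is attained by lenses. The maximal number of images is therefore known for one plane. For masses at several distances from the observer, it has remained open (see \cite{P-W,K-L-P}).

Let a light ray meet $K$ parallel lens planes at $\xi_1,\dots,\xi_K\in\C$. The $j$-th plane is described by a {\it mass function of degree $g_j$},
\begin{equation}
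r_j(\xi)=\sum_{l=1}^{g_j}\frac{\mu_{jl}}{\xi-y_{jl}},
\end{equation}
where the masses $\mu_{jl}$ are positive and the positions $y_{j1},\dots,y_{jg_j}$ are distinct. Put the observer at $\xi_0=0$ and the source at $\xi_{K+1}=s$, and let $d_0,\dots,d_K>0$ be the consecutive distances. The {\it lens equation} is
\begin{equation}\label{lens}
\frac{\xi_j-\xi_{j-1}}{d_{j-1}}-\frac{\xi_{j+1}-\xi_j}{d_j}=\ol{r_j(\xi_j)},\qquad 1\leq j\leq K.
\end{equation}
Dividing each $\xi_j$ by its distance from the observer gives the usual angular form \cite{P-L-W}. The solutions of (\ref{lens}) are the {\it images} of the source. Throughout, a solution of a square system of real equations is called {\it regular} if the Jacobian is invertible there. For almost every $s$ all images are regular. Denote by
$$N(g_1,\dots,g_K)$$
the largest possible number of regular images. The following estimates are known:
\begin{itemize}
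\item A. O. Petters \cite{Pe} proved $N\geq\prod_i(g_i+1)$ by Morse theory.
\item Keeton-Lundberg-Perry \cite{K-L-P} proved $N\geq\prod_i(5g_i-5)$.
\item S. Perry \cite{Per} proved $N\leq E^2+O^2$, where $E$ and $O$ are the sums of the coefficients of even and of odd degree in $\prod_i(1+g_it)$. This bound lies between $\frac12\prod_i(g_i+1)^2$ and $\prod_i(g_i+1)^2$.
\end{itemize}
These works leave open {\it whether $N$ depends linearly on the $g_i$, as it does for one plane}. The question has a strong form, which asks for a bound $N\leq C_K\,g_1\cdots g_K$, and a weak form, which asks for linear growth in one $g_j$ when the others are fixed. Our main result disproves the strong form for every $K\geq3$.

\begin{thm}\label{main}
For all integers $n\geq m\geq 1$,
$$N(50n,1,50m)\geq nm^2.$$
The distances and the position of the source can be prescribed arbitrarily, and the masses in each outer plane can be taken equal.
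\end{thm}

\begin{cor}\label{many}
Let $K\geq 3$, $1<j<K$ and $n_\pm:=\lfloor g_{j\pm1}/50\rfloor$. Then
$$N(g_1,\dots,g_K)\geq n_-n_+\min\{n_-,n_+\}\prod_{|i-j|\geq2}(g_i+1).$$
In particular, there is no bound $N\leq C_K(g_1\cdots g_K)^\theta$ with $\theta<\frac32$, even if all $g_i$ are required to be at least $2$.
\end{cor}

Thus the examples of \cite{K-L-P} fall short of the maximum by an unbounded factor. In contrast, the weak form is true for every $K$.

\begin{thm}\label{upper}
For each $1\leq j\leq K$,
$$N(g_1,\dots,g_K)\leq 5(g_j+1)\prod_{i\neq j}(g_i+1)^4.$$
\end{thm}

This improves Perry's bound whenever $g_j+1>10\prod_{i\neq j}(g_i+1)^2$. For $g_1\geq g_3\geq50$, the two results give
$$c\,g_1g_3^2\leq N(g_1,1,g_3)\leq C\,g_1g_3^4$$
with absolute constants $c,C>0$. So the growth in $g_1$ is linear, but its rate is at least quadratic in $g_3$.

The equation $f(w)=\bar w$ also appears in the work of Ou-Cheng-Yang \cite{O-C-Y} on space-like stationary surfaces in $\R^{3,1}$. They view
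$$E_f=\{w:f(w)=\bar w\}$$
as the intersection of the graph of $f$ with the sphere $\{w_2=\bar w_1\}\subset\CP^1\times\CP^1$. For $\deg f\geq2$ this set is finite, and they produce points in it by a winding number count. For $\deg f=1$ they classify $f$ up to {\it conjugate similarity}, and exactly one class has $E_f$ infinite. This class contains both $f(w)=w$ and $f(w)=1/w$.

The second function is the lens of a single mass, and its $E_f$ is the Einstein ring. Near a point of the ring, this lens behaves like $w\mapsto w-\bar w$, which has real rank one. We exploit this in three steps:
\begin{itemize}
\item A single mass placed between two planes ties together the real parts of the two crossing points, and leaves their imaginary parts free.
\item If both outer planes imitate $e^z$, the resulting system has about $nm$ curves of solutions.
\item A small oscillating term breaks each curve into $m$ solutions, which a sign count detects.
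\end{itemize}
Perturbing an equation with curves of solutions is a familiar device for harmonic polynomials, see E. Lundberg \cite{L}. The passage from three planes to $K$ planes is a version of the perturbation argument of \cite{K-L-P}. Theorem \ref{upper} is obtained by elimination from the recent linear bound of Lundberg-Rosen-Zhang \cite{L-R-Z} for polyanalytic polynomials.

We do not determine $N$ exactly, and we have not optimized the constant $50$. The strong form remains open for $K=2$, and also when all the $g_i$ are equal. We conjecture that it holds in both cases, and that $N(g,1,g)$ has order exactly $g^3$.

\section{The lens equation and its building blocks}

\subsection{A normal form}

Let $\mathcal J_K$ be the set of real symmetric positive definite tridiagonal $K\times K$ matrices whose entries next to the diagonal are negative. For $A\in\mathcal J_K$, $c\in\C^K$ and mass functions $r_j$, consider
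\begin{equation}\label{normal}
(Az)_j-\ol{r_j(z_j)}=c_j,\qquad 1\leq j\leq K.
\end{equation}
Equation (\ref{lens}) has this form, with
\begin{equation}\label{phys}
A_{jj}=\frac1{d_{j-1}}+\frac1{d_j},\qquad A_{j,j+1}=-\frac1{d_j},\qquad c=\Big(0,\dots,0,\frac s{d_K}\Big).
\end{equation}
The following two operations move the positions of the masses, but preserve their values and the number of regular solutions:
\begin{itemize}
\item {\bf Translation.} Substituting $z+v$ for $z$ replaces $c$ by $c-Av$. Hence $c$ can be given any value.
\item {\bf Scaling.} Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_K)$ with all $\lambda_j>0$. Substituting $\Lambda z$ for $z$ and multiplying the $j$-th equation by $\lambda_j$ replaces $A$ by $\Lambda A\Lambda$. Indeed,
$$\lambda_jr_j(\lambda_jz_j)=\sum_l\frac{\mu_{jl}}{z_j-y_{jl}/\lambda_j}.$$
\end{itemize}

\begin{lem}\label{nf}
$N(g_1,\dots,g_K)$ is the largest number of regular solutions of a system (\ref{normal}) with $\deg r_j=g_j$.
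\end{lem}

\begin{proof}
It suffices to scale a given $A\in\mathcal J_K$ into the form (\ref{phys}). Write $A=\kappa I-B$ with $\kappa$ so large that $B$ has nonnegative entries. Then $B$ is irreducible, and its spectral radius is less than $\kappa$ because $A$ is positive definite. The Neumann series shows that all entries of $A^{-1}$ are positive.

Let $\lambda:=A^{-1}(e_1+e_K)$, where $e_1,\dots,e_K$ is the standard basis. The vector of row sums of $\Lambda A\Lambda$ is $\lambda_1e_1+\lambda_Ke_K$. Therefore $\Lambda A\Lambda$ has the form (\ref{phys}), with $d_0^{-1}=\lambda_1$, $d_K^{-1}=\lambda_K$ and $d_j^{-1}=-\lambda_j\lambda_{j+1}A_{j,j+1}$ for $1\leq j<K$.
\end{proof}

\begin{pro}\label{formal}
The function $N$ has the following properties:
\begin{enumerate}
\item[(1)] it is unchanged when the order of the planes is reversed;
\item[(2)] it is nondecreasing in each $g_j$;
\item[(3)] $N(g_1,\dots,g_K)\geq N(g_1,\dots,g_k)\,N(g_{k+1},\dots,g_K)$ for $1\leq k<K$.
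\end{enumerate}
\end{pro}

\begin{proof}
Property (1) is clear from Lemma \ref{nf}. For the others, recall that finitely many regular solutions persist under any perturbation that is $C^1$-small near them. To get (2), add a small mass at a new point of the $j$-th plane through which none of the regular solutions passes. To get (3), take the direct sum of two extremal systems (\ref{normal}), and replace the zero entries $A_{k,k+1}=A_{k+1,k}$ by a small negative number. The new matrix lies in $\mathcal J_K$.
\end{proof}

\subsection{Planes with one mass and planes with many masses}

For a unit mass at $i$, the Einstein ring $|z-i|=1$ is tangent to $\R$ at $0$. A direct calculation gives
\begin{equation}\label{ring}
z-i-\ol{\Big(\frac1{z-i}\Big)}=z-\bar z+\frac{\bar z^2}{\bar z+i}.
\end{equation}
So near $0$ this lens behaves like $z\mapsto z-\bar z$. At the other extreme, a plane with many masses can imitate any polynomial.

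\begin{lem}\label{approx}
Every polynomial $f$ of degree $g-1\geq0$ is a limit, uniformly on compact sets, of mass functions of degree $g$ with equal masses.
\end{lem}

\begin{proof}
Let $P'=f$. For small $\eta>0$, the number $-1/\eta$ is not a critical value of $P$, so $1+\eta P$ has $g$ simple zeros $y_1,\dots,y_g$. Then
$$\sum_{l=1}^g\frac{1/\eta}{z-y_l}=\frac{f(z)}{1+\eta P(z)},$$
and the right side tends to $f$ as $\eta\to0$.
\end{proof}

\section{Lenses with a single mass between two planes}

\subsection{On solutions of $p(z)=q(w)\in\R$ with $\re z=\re w$}

Fix $n\geq m\geq1$. Put $\tau:=e^{-2\pi m-3}$ and
$$D_k:=\{z:0\leq\re z\leq\pi m,\ 2\pi-1\leq\im z\leq2\pi k+1\},\qquad k\in\{m,n\}.$$
We call a pair $(p,q)$ {\it admissible} if $p$ is holomorphic near $D_n$, $q$ is holomorphic near $D_m$, and
\begin{equation}\label{adm}
|p(z)-e^z|<\tau\ \text{ on }D_n,\qquad |q(w)-e^w-e^{(1+i)w}|<\tau\ \text{ on }D_m.
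\end{equation}
Since the rectangles are compact, admissibility survives uniformly small perturbations.

\begin{pro}\label{count}
For an admissible pair, the system
\begin{equation}\label{limit}
p(z)=q(w)\in\R,\qquad \re z=\re w
\end{equation}
has at least $nm^2$ solutions in $D_n\times D_m$.
\end{pro}

\begin{proof}
Write $z=x+iy$ and $w=x+iv$. For integers $1\leq j\leq n$ and $1\leq k,l\leq m$, consider the box
$$\pi(l-1)\leq x\leq\pi l,\qquad |y-2\pi j|\leq1,\qquad |v-2\pi k|\leq1.$$
These $nm^2$ boxes have disjoint interiors. Since $x\geq0$, (\ref{adm}) gives
\begin{equation}\label{rel}
p(z)=e^z(1+\alpha),\qquad q(w)=e^w(1+e^{iw}+\beta),\qquad |\alpha|,|\beta|<\tau.
\end{equation}
Here $\tau<0.001$ and $|e^{iw}|=e^{-v}\leq e^{1-2\pi}<0.01$. Hence, modulo $2\pi$, $\arg p$ differs from $y$, and $\arg q$ from $v$, by less than $0.02$. In particular $\re p>0$ and $\re q>0$ on the box. On the faces we have:
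\begin{itemize}
\item $\pm\im p>0$ where $y=2\pi j\pm1$.
\item $\pm\im q>0$ where $v=2\pi k\pm1$.
\item $(-1)^\nu(|q|-|p|)>0$ where $x=\pi\nu$, for $\nu\in\{l-1,l\}$.
\end{itemize}
For the last claim, note that $e^{iw}=(-1)^\nu e^{-v}$ on such a face. By (\ref{rel}), $e^{-x}(|q|-|p|)$ differs from $(-1)^\nu e^{-v}$ by less than $2\tau$, while $e^{-v}\geq e^{-2\pi m-1}=e^2\tau>2\tau$.

So each component of $(|q|-|p|,\im p,\im q)$ has strictly opposite signs on the corresponding pair of opposite faces. By the Poincar\'e-Miranda theorem, this map vanishes at an interior point of the box. There $p$ and $q$ are positive real numbers of equal modulus, so (\ref{limit}) holds.
\end{proof}

The oscillating term in (\ref{adm}) is only exponentially small, and this is why degrees linear in $n$ and $m$ suffice.

\begin{lem}\label{taylor}
There is an admissible pair such that $-p$ and $q$ are mass functions of degrees $50n$ and $50m$ respectively, each with equal masses.
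\end{lem}

\begin{proof}
Let $k\in\{m,n\}$. On $D_k$ we have $|z|\leq k\sqrt{\pi^2+(2\pi+1)^2}<8k$, and hence $|(1+i)z|<12k$. For $|\zeta|\leq12k$, the inequalities $\nu!\geq(\nu/e)^\nu$ and $12e/50<2/3$ give
$$\sum_{\nu\geq50k}\frac{|\zeta|^\nu}{\nu!}\leq\sum_{\nu\geq50k}\Big(\frac23\Big)^\nu=3\Big(\frac23\Big)^{50k}<3e^{-20k}.$$
Let $p_0$ be the Taylor polynomial of $e^z$ of degree $50n-1$, and $q_0$ that of $e^w+e^{(1+i)w}$ of degree $50m-1$. Both have nonzero leading coefficients. Since $n\geq m$ and $6e^{-20m}<\tau$, the pair $(p_0,q_0)$ is admissible. Now apply Lemma \ref{approx} to $-p_0$ and $q_0$.
\end{proof}

\noindent{\bf Remark.} If $P'=p$ and $Q'=q$, the solutions of (\ref{limit}) are the critical points of $\re P(x+iy)-\re Q(x+iv)$ in $\R^3$. For polynomials $P,Q$ of degree at most $g$, B\'ezout's theorem allows at most $(g-1)^3$ regular ones. So Proposition \ref{count} has the right order when $n=m$.

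\subsection{Proof of Theorem \ref{main}}

Take $p,q$ as in Lemma \ref{taylor}. Away from their poles, define a map of $\C^3$ by
$$\Phi(z,u,w):=\big(u-\ol{p(z)},\ \re(z-w)+2i\im u,\ u-\ol{q(w)}\big).$$
Its zeros correspond exactly to the solutions of (\ref{limit}), with $u=p(z)$.

{\bf Step 1: regular solutions of the limit system.} For $\gamma\in\C^3$, put
$$u=u'+\tfrac i2\im\gamma_2,\qquad w=w'-\re\gamma_2.$$
Then $\Phi(z,u,w)=\gamma$ says that $(z,u',w')$ is a zero of the analogous map for the pair
$$p_\gamma(z):=p(z)+\bar\gamma_1+\tfrac i2\im\gamma_2,\qquad q_\gamma(w'):=q(w'-\re\gamma_2)+\bar\gamma_3+\tfrac i2\im\gamma_2.$$
This pair is admissible for small $\gamma$, so Proposition \ref{count} gives at least $nm^2$ solutions of $\Phi=\gamma$. By Sard's theorem, we can fix a small $\gamma$ for which all of them are regular.

{\bf Step 2: the lens.} Let the distances be given. After a scaling, we may assume $A_{22}=1$ and $A_{12}=A_{23}=-1$. Write $a_1:=A_{11}$ and $a_3:=A_{33}$. Then (\ref{normal}) reads
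\begin{equation}\label{three}
\begin{aligned}
a_1z_1-z_2-\ol{r_1(z_1)}&=c_1,\\
z_2-z_1-z_3-\ol{r_2(z_2)}&=c_2,\\
a_3z_3-z_2-\ol{r_3(z_3)}&=c_3.
\end{aligned}
\end{equation}
For $t>0$, choose
$$r_1(\xi):=-t^2p(\xi/t^3),\qquad r_2(\xi):=\frac1{\xi-i},\qquad r_3(\xi):=-t^2q(-\xi/t^3).$$
These are mass functions of degrees $50n$, $1$ and $50m$. Indeed, a term $\mu/(z-y)$ of $-p$ contributes $t^5\mu/(\xi-t^3y)$ to $r_1$, and a term $\mu/(w-y)$ of $q$ contributes $t^5\mu/(\xi+t^3y)$ to $r_3$. Choose also
$$c_1:=-t^2\gamma_1,\qquad c_2:=i-t^3\re\gamma_2+it^2\im\gamma_2,\qquad c_3:=-t^2\gamma_3.$$

{\bf Step 3: passage to the limit.} Substitute
$$z_1=t^3z,\qquad z_2=t^2u,\qquad z_3=-t^3w.$$
After division by $-t^2$, the first and the third equation of (\ref{three}) become
$$u-\ol{p(z)}-a_1tz=\gamma_1,\qquad u-\ol{q(w)}+a_3tw=\gamma_3.$$
By (\ref{ring}), the second one becomes
$$2it^2\im u-t^3(z-w)+\frac{t^4\bar u^2}{t^2\bar u+i}=-t^3\re\gamma_2+it^2\im\gamma_2.$$
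Dividing its real part by $-t^3$ and its imaginary part by $t^2$, we obtain
$$\re(z-w)+2i\im u+O(t)=\gamma_2.$$
Thus, up to invertible real linear changes of the unknowns and of the equations, (\ref{three}) is a system $\Phi_t=\gamma$ in which $\Phi_t-\Phi\to0$ in $C^1$ on compact sets as $t\to0$. By the implicit function theorem, the $nm^2$ regular solutions from Step 1 persist for small $t$.

Finally, undo the scaling and apply a translation which gives $c$ the value (\ref{phys}) for the prescribed source. This yields a lens with at least $nm^2$ regular images. \qed

\subsection{Proof of Corollary \ref{many}}

We may assume $n_\pm\geq1$. Theorem \ref{main} and Proposition \ref{formal} (1), (2) give
$$N(g_{j-1},g_j,g_{j+1})\geq n_-n_+\min\{n_-,n_+\}.$$
The stated inequality follows from Proposition \ref{formal} (3) and the one-plane bound $N(g)\geq g+1$.

Now take $g_{j-1}=g_{j+1}=g$ and all other $g_i$ equal to $2$. Then $N\geq\lfloor g/50\rfloor^3$, whereas $g_1\cdots g_K=2^{K-2}g^2$. Letting $g\to\infty$ proves the last assertion. \qed

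\section{Linear growth in the number of masses of one plane}

\subsection{On solutions of $F(z,\bar z)=0$}

We use the theorem of Kronheimer-Mrowka \cite{K-M}: {\it a closed connected oriented surface, smoothly embedded in $\CP^2$ and representing $d\geq1$ times the class of a line, has genus at least $\frac12(d-1)(d-2)$.}

The next proposition is a form of the theorem of Lundberg-Rosen-Zhang \cite{L-R-Z}, and the idea of deriving it from \cite{K-M} is theirs. Only regular zeros are needed here, and we include a proof for that case.

\begin{pro}\label{poly}
Let $F(z,w)$ be a polynomial of degree at most $n$ in $z$ and at most $m$ in $w$, where $n>m\geq1$. Then $F(z,\bar z)$ has at most $4mn+n-5m$ regular zeros.
\end{pro}

\begin{proof}
On $X:=\CP^1\times\CP^1$, let $\sigma(z,w):=(\bar w,\bar z)$. Its fixed set is the sphere $S=\{w=\bar z\}$. Identify $\CP^2$ with the space of unordered pairs of points of $\CP^1$, and define $\pi(z,w):=\{z,\bar w\}$. The fibres of $\pi$ are the orbits of $\sigma$, and $\pi$ is a local diffeomorphism off $S$.

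Regard $F$ as a form of bidegree $(n,m)$, with zero set $\Gamma\subset X$. Such forms take independent values at any two distinct points. By the theorems of Bertini and Sard, after an arbitrarily small perturbation of $F$ we may assume:
\begin{itemize}
\item $\Gamma$ is smooth, and so is connected of genus $(m-1)(n-1)$;
\item $\Gamma$ is transverse to $S$, and transverse to $\sigma(\Gamma)$ off $S$.
\end{itemize}
Regular zeros persist, so it suffices to bound $M:=|\Gamma\cap S|$.

Consider a point of $\Gamma\cap S$, which we may take to be finite after a M\"obius change of $z$ and the conjugate change of $w$. Let $a\,dz+b\,dw=0$ be the tangent line of $\Gamma$ there. Transversality to $S$ means $|a|\neq|b|$. This has two consequences:
\begin{itemize}
\item The tangent line of $\sigma(\Gamma)$ is $\bar b\,dz+\bar a\,dw=0$, so $\Gamma$ and $\sigma(\Gamma)$ are transverse at this point too.
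\item In the coordinates $(z+\bar w,z\bar w)$ on $\CP^2$, the kernel of $d\pi$ is $\{dz+d\bar w=0\}$. It meets the tangent line of $\Gamma$ only in $0$.
\end{itemize}
Since $\sigma(\Gamma)$ is a complex curve of bidegree $(m,n)$, it meets $\Gamma$ in $m^2+n^2$ points. Hence $\pi|_\Gamma$ is an immersion whose only self-intersections are $\frac12(m^2+n^2-M)$ transverse double points.

For generic $t$, the pairs containing $t$ form a line in $\CP^2$, which pulls back to $(z-t)(\bar w-t)=0$. On $\Gamma$ this equation has $m$ positive and $n$ negative solutions. So, with a suitable orientation, $\pi(\Gamma)$ has degree $n-m$. Replacing the two discs through each double point by an annulus raises the genus by one and preserves the homology class. The theorem of Kronheimer-Mrowka now gives
$$(m-1)(n-1)+\frac{m^2+n^2-M}2\geq\frac{(n-m-1)(n-m-2)}2,$$
that is, $M\leq4mn+n-5m$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

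Write $r:=r_j$ and $g:=g_j$, and consider finitely many regular solutions of (\ref{normal}). We shall eliminate all planes but the $j$-th, so as to reach an equation whose degree in $\bar z$ does not depend on $g$.

{\bf Step 1: a surface independent of $r$.} Introduce a new unknown $\omega\in\C$, and replace $r(z_j)$ by $\omega$ in the $j$-th equation. In the other equations, clear the denominators. Taking real and imaginary parts gives $2K$ real polynomials on $\R^{2K+2}$: two linear ones, and two of degree at most $g_i+1$ for each $i\neq j$. Let $V\subset\C^{2K+2}$ be their complex zero set. By the B\'ezout inequality \cite{F}, the degrees of the irreducible components of $V$ add up to at most
$$B:=\prod_{i\neq j}(g_i+1)^2.$$

Each regular solution $z$ gives a real point $(z,r(z_j))$ of $V$. At this point the $2K$ polynomials, together with the real and imaginary parts of $\omega-r(z_j)$, have independent differentials. So near it $V$ is a smooth complex surface, its real points form a smooth real surface, and $\omega-r(z_j)$ has a regular zero on that real surface.

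Fix a component $Y$ of $V$, of degree $\delta$, containing $N_Y\geq1$ of these points. Let $\Sigma\subset Y$ be the union of small real neighborhoods of them. It suffices to prove
\begin{equation}\label{NY}
N_Y\leq5(g+1)\delta^2,
\end{equation}
since summing over the components then gives the bound $5(g+1)B^2$.

{\bf Step 2: projection.} Let $x$ be one of these points. Choose a real linear map $\ell:\R^{2K+2}\to\C$ which is invertible on $T_x\Sigma$, and put $Z:=z_j+\eta\ell$. The determinant of $dZ$ on $T_x\Sigma$ is a nonzero polynomial in $\eta\in\R$. We can therefore fix a small $\eta$ such that $dZ$ is invertible on $T_x\Sigma$ and $\omega-r(Z)$ still has $N_Y$ regular zeros on $\Sigma$.

Extend $Z,\bar Z,\omega$ to complex linear forms $Z,Z^*,\Omega$ on $\C^{2K+2}$, and let $\Theta:=(Z,Z^*,\Omega)$. The pair $(Z,Z^*)$ is a local coordinate system on $Y$ at $x$. Hence the closure of $\Theta(Y)$ is a surface $\{R=0\}\subset\C^3$, where $R$ is irreducible and depends on its third variable. Let $d:=\deg R$, and let $k$ be the number of points in a generic fibre of $\Theta|_Y$. The preimage of a generic line is an affine subspace meeting $Y$ in $dk$ isolated points, so
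\begin{equation}\label{dk}
dk\leq\delta.
\end{equation}
Outside a proper algebraic subset $Y_0\subset Y$, the following hold:
\begin{itemize}
\item $(Z,Z^*)$ is a local coordinate system on $Y$;
\item $\partial_3R\circ\Theta\neq0$;
\item the fibre of $\Theta|_Y$ through the point has $k$ elements.
\end{itemize}
Since $\Sigma\cap Y_0$ has real dimension at most $1$, its image under $\omega-r(Z)$ has measure zero in $\C$. So there is a small $\gamma\in\C$ such that $\omega=r(Z)+\gamma$ has $N_Y$ regular solutions on $\Sigma\setminus Y_0$.

{\bf Step 3: counting.} Let $Q$ be the denominator of $r$, and define
$$F(z,w):=Q(z)^d\,R\big(z,w,r(z)+\gamma\big).$$
This polynomial has degree at most $d(g+1)$ in $z$ and at most $d$ in $w$.

Near each solution from Step 2, write $\Omega=\varphi(Z,Z^*)$ on $Y$. As $\partial_3R\neq0$, near the corresponding point of $\C^3$ the polynomial $R$ equals $\Omega-\varphi(Z,Z^*)$ times a nonvanishing holomorphic function. Hence $F(z,\bar z)$ is a nonvanishing multiple of
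$$r(z)+\gamma-\varphi(z,\bar z),$$
and the value of $Z$ at the solution is a regular zero of $F(z,\bar z)$.

Solutions with the same value of $Z$ have the same image under $\Theta$, so at most $k$ of them give the same zero. Proposition \ref{poly}, with $m=d$ and $n=d(g+1)$, yields
$$N_Y\leq5kd^2(g+1).$$
Together with (\ref{dk}) this proves (\ref{NY}), and the theorem follows. \qed

\end{document}
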